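# A finite criterion for categories of affine Brauer type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbier and Schelstraete reduced the basis theorem for a category with crossings, cups, caps and dots to 43 critical branchings and seven infinite families. For presentations with invertible zigzags, we prove a shorter criterion that is necessary and sufficient and allows any algebra of bubbles. When the dot and the crossing are even, we solve it: the relations are parametrized by three polynomials, and the infinite families become functional equations. In the nondegenerate case, which contains the affine Brauer and nil-Brauer categories, this gives a finite test.

## 1. Introduction

Several diagrammatic categories have a basis of dotted matchings over an algebra of bubbles. Examples are the affine Brauer category [RS], the nil-Brauer category [BWW] and the affine VW supercategory [BDE]. Barbier and Schelstraete [BS] call such categories *of affine Brauer type*. Their Main Theorem deduces the basis from 29 non-affine branchings, 14 dot-slide branchings, and seven families indexed by the number of dots on a bubble. The input is infinite too, since a rule must be supplied for every bubble.

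> **Problem.** Which presentations satisfy the basis theorem, and can this be decided from finitely many rules?

We treat monoidal supercategories with invertible zigzags, and prove the following.

1. **A shorter criterion** (Theorem 2.3). Six non-affine conditions, nine dot-slide conditions and five families are necessary and sufficient. The algebra of bubbles is arbitrary, and the bubble rules need not decrease any order.
2. **Its solution for an even dot and crossing** (Theorems 4.1 and 4.2). The braid relation need not be supplied or checked. It exists and is unique when explicit conditions on two strands hold. Over a field of characteristic other than 2, with a reduced algebra of bubbles, we put these conditions in closed form in all cases.
3. **A finite criterion** (Theorem 5.1). In the nondegenerate case, finitely many bubble rules and identities decide the question, and they determine the remaining bubble rules.

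For example, suppose that a dot changes sign at a cap and that $x_1s=sx_2-1+\cup\cap$. Let $K$ be the value of a kink, $C$ the identity term of $s^2$, and $\Delta_n$ the bubble with $n$ dots. Put $Q=C-(x-y)^{-2}$ and $O=K+\frac1{2u}-\sum_n\Delta_nu^{-n-1}$. Apart from symmetry conditions on $C$ and on the bubble slide $\phi$, the criterion is
$$O(u)O(-u)=Q(u,-u),\qquad \phi_x(O(u))\,Q(-u,x)=O(u)\,Q(u,x).$$

**Organization.** Section 2 states the criterion, Section 3 proves it, and Section 4 solves it. Section 5 gives the finite criterion and examples.

**A note on the literature.** Our proof does not use the Main Theorem of [BS], but conditions (B), (D) and (A) below are versions of their branchings. Other rewriting approaches are [El, GLM], and [Ba] treats the undotted case. The induction on crossings is in the spirit of [LM]. Using intertwiners and supports is standard for Hecke algebras [GKV, Ro]. Equations like the two above are known in particular categories [Na, SW, BWW, BWW2], and the use of bubble generating series comes from these works.

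**A note on future directions.** We do not treat non-invertible zigzags or gradings other than parity, both of which [BS] allows. For an odd dot or crossing we prove (1), but not (2) or (3).

## 2. Systems of affine Brauer type

### 2.1. Presentations

Fix a commutative ring $\Bbbk$. Our categories are strict monoidal supercategories generated by an object $V$ and homogeneous morphisms $x$ (dot), $s$ (crossing), $\cup$ and $\cap$. Put $\epsilon=(-1)^{|\cup|}=(-1)^{|\cap|}$. We write $g_i$ for $g$ with $i-1$ strands on its left. If $x$ is even, put $X=x$. If $x$ is odd, put $X=x^2$ and assume that 2 is invertible.

A *bubble datum* consists of a supercommutative algebra $R$, adjoined to $\operatorname{End}(\mathbb 1)$, an even algebra map $\phi_X\colon R\to R[X]$, and elements $\Delta_n\in R$. We apply $\phi$ to polynomials and series coefficientwise, and call them *central* if they are fixed.

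**Definition 2.1.** A *system* consists of a bubble datum, units $\lambda,\mu\in\Bbbk$, a map $\sigma(x)=\lambda x+\lambda_0$, and homogeneous relations
$$\cap_1\cup_2=1,\quad \cap_2\cup_1=\epsilon,\quad \cap x_2=\cap\sigma(x_1),\quad 1_V\otimes a=\phi_X(a)\ \ (a\in R),\quad \cap x_2^n\cup=\Delta_n,\tag{2.1}$$
$$x_1s\approx(-1)^{|x||s|}sx_2,\qquad x_2s\approx(-1)^{|x||s|}sx_1,\tag{2.2}$$
$$\cap_2s_1\approx\mu\cap_1s_2,\qquad \cap s\approx0,\qquad s^2\approx0,\qquad s_1s_2s_1\approx s_2s_1s_2.\tag{2.3}$$
Here $\approx$ means equality up to a prescribed combination of diagrams with fewer crossings. The relations (2.3) are the *pitchfork*, *kink*, *bigon* and *braid* relations.

The zigzags give $x_1\cup=\sigma(x_2)\cup$. Define the affine map $\tau$ by $\cap X_2=\cap\tau(X_1)$.

A *shadow* is a word in the $s_i,\cup_i,\cap_i$. It is *simple* if it has no closed strand and no self-crossing. It is *reduced* if, in addition, any two strands cross at most once. A *decoration* adds dots to strands and elements of $R$ to regions. The system has the *basis property* if its hom-spaces are free left $R$-modules on the following diagrams: one reduced shadow for each matching, with any number of dots at one end of each strand.

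**Remark 2.2.** In [BS], the algebra $R$ is freely generated by a set of bubbles. The further rules listed there are not needed in a presentation, since the basis determines their right-hand sides.

In [BS], a dot may also be twisted by an affine map $\iota$ at each crossing, and the braid relation by a scalar $\omega$. In all the examples there, $\omega^2=1$ and $\iota$ is an involution commuting with $\sigma$. Such twists are the only ones we cover, and they can be removed. Replace $R$ by $R\times R$ and let $\phi$ also exchange the factors, so that regions are shaded alternately. Then replace $x,s$ by $\iota(x),\omega s$ wherever the region on their left is shaded.

### 2.2. Statement of the Main Theorem

Let $F_c$ be the span of the decorated shadows with at most $c$ crossings, modulo those instances of the relations that involve at most $c$ crossings. Each condition below is an identity in $F_0$, $F_1$ or $F_2$. It is read once the conditions with fewer crossings have given a basis of that module.

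**(B)** We have $\phi_X\phi_Y=\phi_Y\phi_X$ and $\phi_X\phi_{\tau X}=1$. Carrying a dot once around a bubble does not change its value.

Let $w$ be a shadow without closed strands. Sliding a dot along a strand $I$ gives $\ell_I\cdot w=\eta_I(w)$. Here $\ell_I$ is a dot at one end of $I$ minus an affine function of a dot at the other end, and $\eta_I(w)$ has fewer crossings than $w$.

**(D)** Two dots on different branches of a crossing can be slid through it in either order, with the same result in $F_0$. For each relation $w=\nu w'+z$ in (2.3), with $c$ crossings and lower-order term $z$, and each strand $I$ of $w$,
$$\eta_I(w)-\nu\,\eta_I(w')=\ell_I\cdot z\quad\text{in }F_{c-1}.$$

Write $X_i$ and $Y_i$ for $X$ at the bottom and top endpoints, and set
$$\hat s=(Y_1-X_1)(Y_1-\tau Y_2)\cdot s,\qquad d(X,Y)=(Y-X)(Y-\tau X).$$
The factor in $\hat s$ kills all crossingless diagrams, so dots slide through $\hat s$ without lower-order terms. The leading term of $\hat s$ is $s\,d(X_1,X_2)$. The product $\hat s^2$ reduces to an even element of $F_1$ that commutes with the dots. By Lemma 3.1 this is a polynomial in $X_1,X_2$, which we write as $d(X_1,X_2)d(X_2,X_1)Q(X_1,X_2)$.

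**(Q)** The function $Q$ is symmetric and central, and $Q(X,Y)=(-1)^{|s|}\mu^4Q(\tau X,\tau Y)$.

For $v\colon V^2\to V^2$, put $r(v)=\cap_1v_2\cup_3$, $\operatorname{tr}_Lv=\cap_1v_2\cup_1$ and $\operatorname{tr}_Rv=\cap_2v_1\cup_2$. The pitchfork says that $r(s)\approx\pm\mu^{-1}s$. In (A1), (A2) and (A4) the two diagrams are equal, with the evident sign, by interchanges and zigzags. We reduce each by undoing $r$ with pitchforks and then removing the visible kink or bigon.

**(A)** In each of the following cases, the two reductions agree.

- (A1) $\cap r^4(s)$, and $\cap s$ rotated through a full turn.
- (A2) $\cap v\cup$ and $\cap r^2(v)\cup$, for all $v=sx_2^n$ (a figure eight).
- (A3) $\cap ss$, reduced at its kink or at its bigon.
- (A4) $\operatorname{tr}_R(sv)$ and $\operatorname{tr}_L(r^{-1}(s)r(v))$, for all $v=sx_2^n$ (a circle across a strand).
- (A5) $\cap_1s_2s_1s_2$, reduced by pitchfork and bigon, or by braid and kink.

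**Theorem 2.3 (Main Theorem).** *A system has the basis property if and only if it satisfies* (B), (D), (Q) *and* (A).

## 3. Proof of the Main Theorem

### 3.1. Preliminaries

We use two classical facts.

- Isotopic shadows are related by interchanges, zigzags and pitchforks [Tu, Ch. I].
- A simple shadow can be turned into any reduced shadow with the same matching by isotopies, braid moves and removals of bigons [Ri, GS].

For a matching $m$, let $A_m$ be the free $R$-module on its dotted reduced diagrams, with boundary dots acting by leading terms. A form $X_a-\tau^jX_b$, for distinct endpoints $a,b$, acts injectively on $A_m$ unless $\{a,b\}\in m$. Say that an element is *supported on $m$* if it is killed by such a form for every $\{a,b\}\in m$.

**Lemma 3.1.** *In a module with a finite filtration by modules $A_{m'}$, a nonzero element supported on $m$ has its leading term in $A_m$. In particular, it is not killed by a product of forms that join different strands of $m$.*

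*Proof.* If $m'\ne m$, one of the forms killing the element is injective on $A_{m'}$. ∎

Assume (B), (D), (Q) and (A). We show by induction on $c$ that the dotted reduced diagrams with at most $c$ crossings form a basis of $F_c$. Passing to the limit gives the basis property. From now on, the basis of $F_{c-1}$ is known, with $F_{-1}=0$.

### 3.2. Moves

Let $D$ be a shadow with $c$ crossings. Let $\mathcal E(D)$ be generated by $F_{c-1}$ and the decorations of $D$, modulo the relations that slide dots and elements of $R$.

**Lemma 3.2.** *If $D$ has no closed strand, then $F_{c-1}$ embeds in $\mathcal E(D)$. The quotient is free over $R$ on the decorations by dots at one end of each strand.*

*Proof.* First keep $R$ in the leftmost region. Orient the strands and slide dots forwards. This process terminates. Two slides at the same crossing are confluent by (D). For slides at different crossings, the two orders differ by relations in $F_{c-1}$. The diamond lemma [Be] gives the basis.

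An element $a\in R$ in another region can be moved to the leftmost one, and we must show that the path is irrelevant. Detours around cups and caps have no effect, by (B). A detour around a crossing contributes $\Psi\cdot s$, where $\Psi=\phi_{Y_1}\phi_{Y_2}(a)-\phi_{X_1}\phi_{X_2}(a)$. By (B), $\Psi$ kills the crossingless diagrams and the leading term of $s$. So $\Psi\cdot s$ is crossingless and supported on the matching of $s$. It vanishes by Lemma 3.1. ∎

Thus $\mathcal E(w)$ is obtained from the lower-order terms by adjoining $w$, subject only to $\ell_I\cdot w=\eta_I(w)$. Condition (D) therefore says that pitchforks and braid moves induce isomorphisms $\mathcal E(D)\to\mathcal E(D')$, and that removing a kink or a bigon induces a map $\mathcal E(D)\to F_{c-1}$. This holds in any context, because the lower-order terms of a dot slide elsewhere have fewer than $c$ crossings. Interchanges, zigzags and, by (B), bubble evaluations also induce maps.

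All these maps fix $F_{c-1}$ and respect boundary decorations. Hence (A) holds for all decorations. We also have the following.

**(∗)** *Removals at disjoint subwords give the same map to $F_{c-1}$, and a removal is unaffected by a move in a disjoint subword.*

Indeed, after the first removal the other operation is an equality in $F_{c-1}$.

### 3.3. Simple shadows

Bend all endpoints to the top. Choose a reduced shadow $D_m$ for each matching. Let $G$ be the sum of the $\mathcal E(D_m)$ with $c$ crossings, amalgamated over $F_{c-1}$. By Lemma 3.2, it has the desired basis. We will invert the natural map $G\to F_c$.

**Lemma 3.3.** *For $D$ simple, the map $\mathcal E(D)\to G$ given by a sequence of moves from $D$ to $D_m$ does not depend on the sequence.*

*Proof.* The difference of two such maps kills $F_{c-1}$, so its value on $D$ is supported on $m$. By Lemma 3.1, it suffices to compare the maps after replacing every $s$ by $\hat s$. We may also divide by the factors $d$. Write $\tilde s=\hat s/d$. By Lemma 3.1 again, the moves have no lower-order terms on $\tilde s$:
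$$\cap_2\tilde s_1=\mu\cap_1\tilde s_2,\qquad \tilde s_1\tilde s_2\tilde s_1=\tilde s_2\tilde s_1\tilde s_2,\qquad \tilde s^2=Q.\tag{3.1}$$
We show that the total factor collected along the sequence depends only on $D$.

Order the strands, and orient each away from its right endpoint. Label its monotone segments by integers, starting from 0. Labels increase by one leftwards across a cup and rightwards across a cap. On the segment of $I$ with label $k$, the variable $X$ equals $\tau^kX_I$, and the segment points upwards exactly when $k$ is odd.

Put $\pi=(-1)^{|s|}$ and $\nu=\pi\mu$. Consider a crossing in position $i$ between segments $(I,k)$ and $(J,l)$, with $I<J$. Using formal variables $Z_j^{IJ}$, give it the weight
$$\pi^i\nu^{-2l}Z^{IJ}_{k-l}\qquad\text{or}\qquad \pi^i\nu^{-2l-1}Z^{IJ}_{k-l-1},$$
according as $I$ or $J$ is at its bottom left. Give a cap with left label $k$ the weight $\epsilon^k$. The weight of $D$ is the product of these, times the Koszul sign comparing two orders on its generators. The first is the order by height. The second lists the cups and caps along each strand in turn, and then the crossings of each pair $I<J$ along $I$.

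Interchanges, zigzags, pitchforks and braid moves change the weight by exactly their scalar:

- An interchange changes only the Koszul sign.
- A zigzag on a segment labelled $k$ has Koszul sign $\epsilon^k$ and cap weight $\epsilon^k$ or $\epsilon^{k-1}$.
- A pitchfork gives the ratio $\pi\nu=\mu$.
- In a braid move, the positions and the Koszul sign each contribute $\pi$.

With $j=k-l$, a bigon has weight $\pi^j\mu^{-1}(\pi\mu^4)^{-l}Z_jZ_{j-1}$. By (Q), its value is $(\pi\mu^4)^{-l}Q(\tau^jX_I,X_J)$, wherever it lies. So the total factor is obtained from the ratio of the weights of $D$ and $D_m$ by substituting
$$Z_j^{IJ}Z_{j-1}^{IJ}\longmapsto\pi^j\mu\,Q(\tau^jX_I,X_J).$$
The monomials on the left are algebraically independent, so the result is well defined. ∎

Write $[D]\in G$ for the value of a decorated simple shadow. If $D$ has fewer than $c$ crossings, this is its class in $F_{c-1}$. By the lemma, inserting one diagram between two adjacent endpoints of another is well defined on values, up to $c$ crossings in total. So is the invertible rotation $\varrho$ that carries the first endpoint under the diagram to the last position.

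### 3.4. Contractions

In this subsection we mostly leave implicit the signs coming from interchanges and zigzags. Define $\gamma_i$ on $G$ as follows. On $F_{c-1}$ it is composition with $\cap_i$. For $D$ reduced with $c$ crossings, consider the strands ending at $i$ and $i+1$.

- If they are disjoint, put $\gamma_i[D]=[\cap_iD]$.
- If they coincide, choose $D=\cup_iD'$ and evaluate the bubble.
- If they cross, choose $D=s_iD'$ and remove the kink.

Different choices of $D$, or of $D'$, are related by moves that commute with the operation. So $\gamma_i$ is well defined. A *bar at $i$* is a piece of strand that crosses the strands at $i$ and $i+1$ next to the boundary. Capping these two strands turns it into a bigon.

**Lemma 3.4.**

- (a) *If $\cap_iD$ is simple, then $\gamma_i[D]=[\cap_iD]$.*
- (b) *If $s_iD$ is simple, then $\gamma_i[s_iD]$ is obtained by removing the kink.*
- (c) *Let $D$ be simple. Suppose that the strands at $i,i+1$ run side by side across a bar and possibly further parallel strands, and then cross. Then $\gamma_i[D]$ is obtained by removing the bigon at the bar.*
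- (d) *Contractions commute with insertions that do not separate the capped endpoints.*
- (e) *On $n$ endpoints, $\varrho\gamma_i=\gamma_{i-1}\varrho$ for $i>1$, and $\gamma_1=\gamma_{n-1}\varrho^2$.*

*Proof.* For (a), a reduction of $D$ is the beginning of a reduction of $\cap_iD$.

Part (b) is the definition if $s_iD$ is reduced, and follows from (∗) if $D$ is not reduced. Otherwise $D$ can be moved to the form $s_iD'$, and (A3) applies.

For (c), move the crossing next to the bar. By (∗), this does not affect the removal of the bigon. By (A5), that removal agrees with a braid move followed by the removal of a kink. Now use (b).

Parts (d) and (e) follow from the definition in each of its three cases, with one exception. When the first two strands cross, $\gamma_1=\gamma_{n-1}\varrho^2$ is condition (A1). ∎

**Proposition 3.5.** *For $j\ge i+2$, we have $\gamma_i\gamma_j=\epsilon\,\gamma_{j-2}\gamma_i$.*

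*Proof.* It suffices to treat $[D]$ for $D$ reduced with $c$ crossings, and we may choose any reduced shadow of the matching. Call $\{i,i+1\}$ and $\{j,j+1\}$ the *ends*. If capping both ends gives a simple shadow, use (a). If a strand joins the two points of one end, use (d). Three cases remain.

*Case 1: the strands at one end cross, and at most one of them reaches the other end.* Say $D=s_iD'$. If the strands at $j,j+1$ also cross, take $D=s_is_jD''$ and use (∗). Otherwise $\cap_jD=s_i\cap_jD'$ is simple. By (a) and (b), both sides then remove the same kink.

*Case 2: two strands join the ends.* Draw them in a thin strip, crossed by $k$ parallel rungs.

Suppose that they are disjoint. For $k=0$, use (d) and the zigzag identities, which follow from (a). For $k=1$, use (A4) inside the strip. For $k\ge2$, the two sides remove disjoint bigons.

Suppose that they cross. For $k=0$, use (d) and (A2). For $k\ge1$, draw the crossing next to $i$. Then $\gamma_i$ removes a kink and, by (c), $\gamma_j$ removes a disjoint bigon.

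*Case 3: exactly one strand $J$ joins the ends, and the other two strands $I,L$ at the ends avoid $J$ and cross each other.* By (e), we may assume that $J$ joins $i+1$ to $j$, that $I$ starts at $i$, and that $L$ starts at $j+1$.

Let $k$ strands cross $J$. Draw all their mutual crossings on the side of $J$ away from $I$ and $L$, and number them along $J$. Each meets $I$ or $L$, because it separates their starting points. Those meeting $I$ form an initial segment, and those meeting $L$ form a final segment. So, for some $p$, we can draw $I$ alongside $J$ across the first $p$ strands, draw $L$ alongside $J$ across the other $k-p$, and then let $I$ and $L$ cross.

If $k=0$, use (d) and the zigzag identities. If $0<p<k$, the two sides remove disjoint bigons. If $p=k>0$, then $\gamma_i[D]$ removes the bigon at $i$ by (a). The simple shadow $\cap_jD$ satisfies (c), so $\gamma_i\gamma_j[D]$ removes the same bigon. The case $p=0<k$ is the same with the ends exchanged. ∎

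### 3.5. End of the proof

The crossing is recovered from $\chi=s_3\cup_2\cup_1$ by applying two caps. Take $\chi$ as a generator in place of $s$, and bend (2.2) and (2.3) so that they have no bottom endpoints. Evaluate a word $\mathbb 1\to V^n$ with at most $c$ crossings from the bottom up. Decorations act on $G$, cups and copies of $\chi$ are inserted, and $\cap_i$ acts by $\gamma_i$.

By Lemma 3.4(a), a simple word $D$ evaluates to $[D]$. The interchange law holds by Lemma 3.3, Lemma 3.4(d) and Proposition 3.5. The relations (2.1) hold by construction. By Lemma 3.4(d), the bent relations need only be tested on the empty diagram. There the kink relation is the definition of $\gamma_i$, and the others hold by Lemma 3.3. We obtain a map $F_c\to G$ inverse to the natural one. This completes the induction.

Conversely, the same evaluation, made with arbitrary choices, shows for any system that dotted reduced diagrams span $F_c$. So the basis property makes $F_c$ embed in the category. Conditions (D) and (A) hold in the category, hence in $F_c$. Moving $a\in R$ around a cap and a crossing, and a dot around a bubble, gives (B). Reducing $\tilde s^3$, $\tilde s_2\tilde s_1\tilde s_2^2$ and $\cap_1\cap_2\tilde s_1^2$ in two ways by (3.1) gives (Q). This proves Theorem 2.3. ∎

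## 4. Solving the conditions

From now on $x$, $s$ and $R$ are even. We may take $\epsilon=1$. Indeed, if the cup is odd, adjoin $\zeta$ with $\zeta^2=-1$, and rescale $\cup_i$ by $\zeta^i$ and $\cap_i$ by $\zeta^{-i-1}$, as in [BS]. This makes the interchange law ordinary and preserves the basis property.

We write $\partial f$ and $\partial^2f$ for divided differences. Rational functions of $u$ are expanded at infinity. We write $[f]_+$ for the polynomial part and $\langle f\rangle$ for the coefficient of $u^{-1}$. Put $\Delta(u)=\sum_n\Delta_nu^{-n-1}$ and $f^\phi=\phi_x(f)$.

### 4.1. The relations

Let $e=\cup\cap$. Denote its top right dot by $t$ and its bottom left dot by $z$. The first part of (D) says that
$$x_1s-sx_2=A+\lambda Be,\qquad x_2s-sx_1=-A+Be$$
for polynomials $A(x_1,x_2)$ and $B(t,z)$. After adding crossingless terms to $s$, we may assume that $A=\rho(x_1)$ and $B=\beta(t)$.

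Write $x,y$ for the bottom dots. We embed $\mathcal E(s)$, linearly over all four boundary dots, in the module of triples $v=(v_s(x,y),v_1(x,y),v_e(t,z))$ by
$$1\mapsto(0,1,0),\qquad e\mapsto(0,0,1),\qquad s\mapsto\Big(1,\ \frac{\rho(x)}{x-y},\ \frac{\beta(t)}{t-z}\Big).$$
The rotation is determined by its leading term and its values on crossingless diagrams (Lemma 3.1). Hence
$$r(v)=\big(\mu^{-1}v_s(y,\sigma x),\ v_e(x,y),\ v_1(\sigma z,\sigma t)\big),\tag{4.1}$$
with coefficients twisted by $\phi$ at the bottom left dot. Define $T(v)$ by $\cap v=\cap\,T(v)(x_1)$, and put $K=T(s)$.

Call the relations other than the braid relation *admissible* if some braid relation completes them to a system with the basis property.

**Theorem 4.1.** *Over any commutative ring, these relations are admissible if and only if* (B), (A1)–(A4) *and the following hold.*

- (a) *The polynomial $\rho$ is central, $\beta=\mu^{-1}\rho$ and $\mu^2\rho(\sigma x)=-\lambda\rho(x)$. The pitchfork is $r(s)=\mu^{-1}(s-\partial\beta(t,z)e)$.*
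- (b) $(z-\sigma^2z)K(z)=(1+\lambda)\rho(z)-(1-\lambda^2)\langle\beta\Delta\rangle$.
- (c) *For a polynomial $C$ satisfying the identities in* (Q)*, and with $p=\sigma^{-1}t$,*
$$s^2=\partial\rho(x_1,x_2)\,s+C(x_1,x_2)+\lambda^{-1}\beta(t)\big(\partial^2\rho(t,p,z)-\partial K(p,z)\big)e.$$
- (d) *With $W(y)=Q(x,y)d(x,y)d(x,\sigma y)$, where $x$ is a parameter,*
$$T(W(x_1)s)^\phi(z)=K(z)W(z)+\langle\beta(u)\,\partial W(u,z)\Delta(u)\rangle.$$

*In that case $Q=C-\rho(x)\rho(y)/(x-y)^2$. The lower-order term of the braid relation is the unique solution of the linear equations* (D).

*Proof.* Put $U=\hat s_2\hat s_1$ and $\theta=-\lambda\mu^{-2}$.

*Pitchfork and kink.* Under the basis property, $Us_2-s_1U$ has at most two crossings. Apply the form $\ell_I$ of a strand through $s$, and take the coefficient of $s_2s_1$. This shows that $x_2-x_3$ divides $d(x_1,x_2)d(x_1,x_3)(\phi_{x_1}\rho-\rho)(x_2)$. So $\rho$ is central.

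Condition (D) for the pitchfork says that $r(s)$ is given by (4.1). Requiring $r(s)-\mu^{-1}s$ to have polynomial components gives (a). Condition (D) for the kink is $T((x_2-\sigma x_1)s)=0$, which is (b).

*Bigon.* From (a) we get $\mu^2r^2(s)=s-\partial\rho-\partial\beta\,e$. Computing the lower kink with this formula gives
$$\lambda\,s\,\beta(x_2)\cup=-\beta(t)\big(K(p)-(1+\theta)\partial\rho(p,t)\big)\cup.$$
For $S=s^2-\partial\rho(x_1,x_2)s$, the dot slides now yield
$$x_2S-Sx_2=\beta(t)\big(K(z)-K(p)+\partial\rho(t,p)-\partial\rho(t,z)\big)e.$$
This equals $t-\sigma z=\lambda(p-z)$ times the last term in (c). So $S$ minus that term commutes with $x_2$. Its commutator with $x_1$ is then a dotted identity diagram. This vanishes because $x_1+x_2$ commutes with $s$ modulo dotted copies of $e$.

By Lemma 3.1, the solutions of (D) for the bigon are therefore those in (c), with $C$ arbitrary. Modulo dotted copies of $e$ we have $\tilde s=s-\rho(x)/(x-y)$, and squaring gives the formula for $Q$. Given (a), the function $Q$ satisfies (Q) exactly when $C$ does.

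*Braid.* Assume (B), (A1)–(A4) and (a)–(c). Section 3 gives the basis of $F_2$. By Lemma 3.2, the elements $\eta_I(s_1s_2s_1)-\eta_I(s_2s_1s_2)$ form a Koszul 1-cocycle for the three forms $\ell_I$. Condition (D) is solvable exactly when its class $\xi\in H^1(\ell;F_2)$ vanishes. The solution is then unique, since $H^0(\ell;A_m)=0$ for every matching $m$ occurring in $F_2$.

Let $x$ be the dot on the strand that passes through both crossings of $U$. By (3.1),
$$\cap_1U=\mu^{-1}W(z)\cap_2,\qquad U\cup_2=\mu^{-1}W(t)\cup_1.$$
The dot slides then show that all three forms $\ell_I$ kill
$$Us_2-s_1U-\mu^{-1}\beta(t)\,\partial W(t,z)\cup_1\cap_2.\tag{4.2}$$
So $\xi$ is killed by a polynomial that is monic in $x$. Rotation by one endpoint permutes the three strands cyclically. It exchanges the two sides of the braid relation, with equal scalars by the weights in Lemma 3.3. So the same conclusion holds for the dot on each strand.

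Suppose that $\xi\neq0$. Since all the groups $H^0$ vanish, $H^1(\ell;F_2)$ is filtered by submodules of the $H^1(\ell;A_m)$. Take the leading term of $\xi$. If $m$ has no strand in common with the braid, two of the $\ell_I$ form a regular sequence on $A_m$, and $H^1(\ell;A_m)=0$. If it has a common strand $I$, then $H^1(\ell;A_m)$ has the form $M[x_I]$, on which polynomials monic in $x_I$ act injectively. Both cases are impossible, so $\xi=0$.

By Lemma 3.1, the resulting braid move sends (4.2) to zero. By the same lemma, (A5) may be tested on $\cap_1Us_2$, where it reads as (d). Theorem 2.3 finishes the proof. ∎

### 4.2. The functional equations

Assume that 2 is invertible. Over a field, shifting the dot brings $\sigma$ to one of the forms in the next theorem. When $\sigma(x)=-x$, write $\bar f(u)=f(-u)$ and put
$$\alpha=\frac{\rho(u)}{2u},\qquad \kappa=K-\alpha-[\beta\Delta]_+,\qquad O=\kappa+\beta\Delta,$$
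$$N=\bar\kappa\Delta+\mu^{-2}\kappa\bar\Delta+\bar\beta\Delta\bar\Delta,$$
$$H=\Delta^\phi Q(-u,x)-\Delta\,Q(u,x)+\frac{\mu\rho(x)\kappa}{(u-x)^2}-\frac{\mu\rho(-x)\kappa^\phi}{(u+x)^2}.$$

**Theorem 4.2.** *Assume* (B) *and* (a)–(c)*. Admissibility is equivalent to the following conditions.*

(I) *If $\sigma(x)=-x$: we have $\mu^4K=K$, the series $N$ and $H$ are polynomials in $u$, and*
$$O\bar O=Q(u,-u),\qquad O^\phi\,Q(-u,x)=O\,Q(u,x).\tag{4.3}$$

(II) *If $\sigma(x)=x$, so that $\rho=0$: we have $\mu^4K=K$, $K^2=C(u,u)$ and $(K^\phi-K)C(u,x)=0$. The series $(\mu^2-1)K\Delta$ and $(\Delta^\phi-\Delta)C(u,x)$ are polynomials in $u$.*

(III) *If $\Bbbk$ is a field, $R$ is reduced, and $\sigma$ is a nontrivial translation or $\sigma(x)=\lambda x$ with $\lambda^2\ne1$: writing $\delta=\Delta_0$,*
$$Q(u,\sigma u)=0,\qquad \delta\rho'(0)\big((1-\lambda)\delta-(1+\lambda)\mu\big)=0,\qquad(\delta^\phi-\delta)C(x,0)=0.$$

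*Proof.* We compute (A1)–(A4) and (d). Two components of a product are
$$(vw)_s=v_sw_1+v_1(y,x)w_s,\qquad (vw)_1=Q\,v_s(y,x)w_s+v_1w_1.$$

*Case* (I). Here $\bar\rho=\mu^2\rho$ and $\mu^4\rho=\rho$. We have
$$T(v)(z)=\kappa(z)v_s(z,-z)+v_1(z,-z)+\langle v_e(u,z)\Delta\rangle,\tag{4.4}$$
since this holds on crossingless diagrams and on $s$ with bottom dots. As $r^4v=(\mu^{-4}v_s,v_1,v_e)$, condition (A1) is $\mu^4K=K$.

For (A2), take $v=sf(x_2)$ with $f\in\Bbbk[u]$. Then
$$T(v)=K\bar f,\qquad T(r^2v)=\mu^{-2}(\kappa f+\beta[f\Delta]_+)+\alpha\bar f.$$
Closing $\cap g(x_1)$ with a cup gives $\langle\bar g\Delta\rangle=-\langle g\bar\Delta\rangle$. Using $\langle g[g']_+\rangle=\langle(g-[g]_+)g'\rangle$ for series $g,g'$, the difference of the two sides is $\langle fN\rangle$. So (A2) says that $N$ is a polynomial.

The third component of a product is
$$\begin{aligned}(vw)_e={}&v_1(-t,t)w_e+v_ew_1(z,-z)+\langle v_e(t,-u)w_e(u,z)\Delta\rangle\\&+\kappa(z)v_e(t,-z)w_s(z,-z)+\mu^{2}\kappa(-t)v_s(t,-t)w_e(-t,z).\end{aligned}\tag{4.5}$$
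Indeed, both sides are linear in the outer dots and balanced in the middle dots. They agree when $v$ or $w$ is crossingless, by (4.4) and (4.1). So their difference is killed by $t+z$, and vanishes.

Put $P=[\beta\Delta]_+$ and $h=\kappa+P$. Then
$$(s^2)_e=\beta(t)\Big(\frac{\bar\alpha(t)+\alpha(z)}{t-z}+\frac{h(z)-\bar h(t)}{t+z}\Big).$$
The two sides of (A3) are
$$\begin{aligned}T(K(x_1)s)&=\kappa\bar K+\alpha K+[\bar K\beta\Delta]_+,\\ T(s^2)&=\kappa(\alpha+\bar\alpha)+Q(u,-u)+\alpha^2+[\bar\alpha\beta\Delta]_++\alpha P+h\bar P-[h\bar\beta\bar\Delta]_+.\end{aligned}$$
Their difference is $\kappa\bar\kappa+[\beta N]_+-Q(u,-u)$. Since $O\bar O=\kappa\bar\kappa+\beta N$, condition (A3) is the first equation of (4.3), given (A2).

For (A4), rotate (4.4). When $v_s$ and $v_1$ are central, this gives
$$\begin{aligned}\operatorname{tr}_Rv&=\mu^{-1}\kappa^\phi(-x)v_s(x,x)+v_e(-x,x)+\langle v_1(x,-u)\Delta^\phi\rangle,\\ \operatorname{tr}_Lv&=\mu\kappa(x)v_s(x,x)+v_e^\phi(x,-x)+\langle v_1(u,x)\Delta\rangle.\end{aligned}$$
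Take $v=s\bar g(x_2)$ with $g\in\Bbbk[u]$. By (4.1),
$$r^{-1}s=\mu\Big(1,\frac{\rho(y)}{x-y},\frac{\beta(t)}{t-z}\Big),\qquad rv=\mu^{-1}\Big(g(x),\frac{\rho(x)g(y)}{x-y},\frac{\beta(z)g(t)}{t-z}\Big).$$
Now apply (4.5). The poles of its last two terms along $t+z=0$ cancel and leave a derivative. Below, primes denote derivatives in $u$, and functions outside brackets are evaluated at $x$ unless indicated. We get
$$\begin{aligned}\operatorname{tr}_R(sv)&=\Sigma+\mu\rho g\kappa'+\langle gQ(-u,x)\Delta^\phi\rangle,\\ \operatorname{tr}_L(r^{-1}s\cdot rv)&=\Sigma-\mu\rho\kappa g'+\mu\rho(-x)(\kappa^\phi g)'(-x)+\langle gQ(u,x)\Delta\rangle,\end{aligned}$$
with common part
$$\Sigma=\mu\rho g\,(P'-\alpha/x)-\mu(\rho'\kappa^\phi g)(-x)+\rho^2\big\langle g\Delta^\phi/(u+x)^2\big\rangle.$$
The difference is $\langle gH\rangle$, because the residues at $u=0$ of the last two terms of $H$ cancel. So (A4) says that $H$ is a polynomial.

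Finally, (4.4) turns (d) into
$$\kappa^\phi\bar W+[\beta\Delta^\phi\bar W]_+=\kappa W+[\beta\Delta W]_+,\qquad W=(u^2-x^2)^2Q(u,x).$$
By (A4), $\Delta^\phi\bar W-\Delta W$ is a polynomial. So (d) is $O^\phi\bar W=OW$, the second equation of (4.3).

*Case* (II). Here $s=\tilde s$, $r(s)=\mu^{-1}s$ and $s^2=C$. The listed conditions are read off directly from (A1), (A3), (d), (A2) and (A4), in that order.

*Case* (III). Condition (B) gives $\Delta=\delta/u$, with $\delta=0$ for a translation. By (b), and by the argument used for (4.5),
$$T(v)=v_1(z,\sigma z)+\delta v_e(0,z),$$
$$(vw)_e=v_1(\sigma t,t)w_e+v_ew_1(z,\sigma z)+\delta v_e(t,0)w_e(0,z).$$
Thus (A1) always holds. Since $d(\sigma z,z)\neq0$, we may test (A3) on $\cap\hat ss$, where it gives $Q(z,\sigma z)=0$. For $\sigma(x)=\lambda x$, this forces $\rho(0)=0$.

The two sides of (A2) are then $\delta f(0)\rho'(0)$ times $1/(1-\lambda)$ and $\lambda/(\lambda-1)+\delta/\mu$, respectively. In (A4), the terms without $Q$ agree, because they do so for all crossingless factors. The remaining terms are $\delta^\phi Q(x,0)f(0)$ and $\delta Q(0,x)f(0)$. ∎

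## 5. Applications

### 5.1. The finite criterion

Case (III) is already a finite test. We now treat case (I).

Let $R_0$ be a domain with a map $\phi$ satisfying the two identities in (B). Let $\rho,C,K$ be polynomials over $R_0$ as in (a) and (c). Assume that $\rho(u)$ and $Q(u,-u)$ have invertible leading coefficients, and let their degrees be $k$ and $2l$.

Fix any $n\ge k$ and elements $\Delta_0,\dots,\Delta_n\in R_0$. These determine $\kappa$, and we put
$$O_n=\kappa+\beta\sum_{j\le n}\Delta_ju^{-j-1},\qquad \Lambda=\frac{Q(u,x)}{Q(-u,x)}.$$
A *completion* is an admissible extension of these data to a polynomial ring $R$ over $R_0$.

**Theorem 5.1.** *A completion exists if and only if:*

1. *$\rho(u)$ divides $Q(u,-u)-\kappa\bar\kappa$ and $\kappa C(u,x)-\kappa^\phi C(-u,x)$;*
2. *$\Lambda\in R_0[x][[u^{-1}]]$;*
3. *$\deg_u(O_n\bar O_n-Q(u,-u))<l+k-n-1$ and $\deg_u(O_n^\phi-\Lambda O_n)<k-n-1$.*

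*In that case there is a completion with*
$$R=R_0[\Delta_j:\ j>n,\ j\equiv k-l \bmod 2],$$
*and every completion is a specialization of it.*

Condition (2) is automatic if $Q(u,x)$ has an invertible leading coefficient in $u$. If $R_0$ is factorial, it says that the denominator of $\Lambda$ in lowest terms is monic in $u$ (Fatou's lemma).

*Proof.* Under (4.3), the two expressions in (1) equal $\beta N$ and $\beta H$. So (1) says that $N$ and $H$ are polynomials. Also, (a) gives $\mu^2=(-1)^k$, so $\mu^4K=K$.

In a completion, $O$ has degree $l\ge-1$ and an invertible leading coefficient. So $\Lambda=O^\phi/O$ satisfies (2). Since $\deg_u(O-O_n)\le k-n-2<l$, condition (3) follows from (4.3).

Conversely, adjoin variables $\Delta_j$ for $j>n$. By (3), $O_n$ has degree $l$ and an invertible leading coefficient. The series $O\bar O-Q(u,-u)$ is even, and has degree less than $l+k-n-1$. If $j>n$ and $l+k-j-1$ is even, its coefficient in that degree is a unit times $\Delta_j$ plus a polynomial in the earlier variables. Dividing by all these coefficients gives the stated ring $R$.

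Extend $\phi$ by $O^\phi=\Lambda O$. This is possible by (2), and agrees with the given map by (3). Since $\Lambda\bar\Lambda=1$, the extension fixes $O\bar O$ and descends to $R$. Since $\Lambda$ is central and $\Lambda(u,x)\Lambda(u,-x)=1$, it satisfies (B). Theorem 4.2 now applies. Every equation that we imposed was necessary, which gives the last claim. ∎

If instead $Q(u,-u)=0$, then $O=0$. The only candidate is $\Delta=-\kappa/\beta$, and it is admissible exactly when $\deg\kappa<k$ and (1) holds.

Some nondegeneracy is needed. If $\rho=C=K=0$, the slides $\phi_x(\Delta_j)=\Delta_j+p_j(x)$ on $\Bbbk[\Delta_0,\Delta_1,\dots]$ are admissible for arbitrary odd polynomials $p_j$. No finite set of them determines the others.

### 5.2. Known examples

Take $\rho=-1$ throughout.

- The affine Brauer category is case (I) with $\mu=C=K=1$. Theorem 5.1 with $n=0$ allows every $\Delta_0$, and gives free bubbles $\Delta_2,\Delta_4,\dots$.
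- The nil-Brauer category is case (I) with $\mu=1$ and $C=K=0$. Condition (3) reads $(\frac12-\Delta_0)^2=\frac14$, and the free bubbles are $\Delta_1,\Delta_3,\dots$.
- The affine VW supercategory is case (III) with $\sigma(x)=x+1$, $\mu^2=-1$ and $C=K=1$. Here $C$ can be replaced by any even polynomial in $x-y$ that takes the value 1 at $x-y=1$.

### 5.3. New examples

The bubble sets that occur in [BS] are $\emptyset$, $2\mathbb N+1$ and $2\mathbb N_{>0}$.

**Corollary 5.2.** *For every $m\ge1$ and every field of characteristic other than 2, there is a category of affine Brauer type with bubble set $m+2\mathbb N$.*

*Proof.* In case (I), take $\mu=1$, $\rho=u^{2m}$, $\kappa=0$ and
$$C=(x+y)^{4m}+\tfrac18(x^{4m-2}+y^{4m-2})+\tfrac{(-1)^m}2(x^{2m}+y^{2m}).$$
Then $Q(u,-u)=(-1)^mu^{2m}$ and $\Lambda\in1+u^{-1}\Bbbk[x][[u^{-1}]]$. Put $\Delta=u^{-m}E$, where $E=1+\Delta_mu^{-1}+\cdots$ is subject only to $E\bar E=1$, and set $E^\phi=\Lambda E$. As in Theorem 5.1, this defines a bubble datum satisfying (B) on $\Bbbk[\Delta_m,\Delta_{m+2},\dots]$. Equations (4.3) hold, $N=(-1)^m$ and $H=0$. Apply Theorem 4.2. ∎

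For $q^4\ne1$, the quantized affine VW supercategory of [BS] is case (III) with $\lambda=q^{-2}$, $\mu^2=-1$, $\rho=(q^{-1}-q)x$, $C=1$ and $\delta=0$. By Theorem 4.2, these data admit exactly one other scalar value of the circle, namely $\delta=\mu(q+q^{-1})/(q-q^{-1})$. This gives a second category of affine Brauer type.

**Remark 5.3.** For odd dots, one should expect bubble algebras that are not free. In the odd nil-Brauer category of [BS], we have $x_1s=-sx_2-1-\epsilon e$, $\cap x_2=-\epsilon\cap x_1$ and $\cap s=0=s\cup$. Sliding the dots in $\cap x_1^5s\cup$ gives
$$\sum_{i+j=4}(-1)^j\cap x_1^i(1+\epsilon e)x_2^j\cup=0.$$
Since $\Delta_2=\Delta_4=0$ and odd bubbles anticommute, this reads $2\Delta_1\Delta_3=0$. So the odd bubbles do not freely generate an exterior algebra, contrary to the statement in [BS, §6.1].
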